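\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=24mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt,topsep=3pt}
\title{Silver rate is sharp for continuous adaptive stepsizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, in the worst case, gradient descent gains nothing from
stepsizes that adapt continuously to the objective. Consider a rule that
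assigns $n$ real stepsizes to a smooth convex or strongly convex function
and an initial point. The rule may inspect the entire function. If the
rule is continuous, then in dimension at least $2n+3$ its worst-case error
is at least the optimal error of predetermined schedules, with no loss in
the constant. Combined with the lower bounds of Jeong and Hong, this shows
that the silver rates $n^{-p}$ and $\kappa^{1/p}\log(1/\varepsilon)$,
$p=\log_2(1+\sqrt2)$, are optimal among all continuous rules. These
include exact line search, the Polyak, Barzilai--Borwein and AdaGrad-norm
stepsizes, and stepsizes computed by neural networks. A rule that also uses
$b$ binary tests or random bits has error at least $c(b+1)^{p-2}n^{-p}$.
For continuous first-order rules that must be accurate at every iteration,
the optimal exponent is $2p/(1+p)$. We construct a hard instance that moves
continuously with the schedule and obtain from Brouwer's theorem an
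instance on which the rule chooses the very schedule that the instance was
built against.
\end{abstract}

\tableofcontents

\section{Introduction}

Gradient descent minimizes a convex function $f:\R^d\to\R$ with
$L$-Lipschitz gradient by the iteration
\begin{equation}\label{eq:gd}
 x_i=x_{i-1}-h_i\nabla f(x_{i-1}),\qquad 1\le i\le n.
\end{equation}
A constant stepsize gives an objective gap of order $n^{-1}$. Momentum
gives $n^{-2}$ \cite{Nes83}, the best order for first-order methods
\cite{NY83}. Altschuler and Parrilo \cite{AP1,AP2} showed that part of this
gain needs no momentum. Their silver schedules reach the order $n^{-p}$,
where
\[
 p=\log_2(1+\sqrt2)\approx1.2716,
\]
and they reach accuracy $\varepsilon$ in
$O(\kappa^{1/p}\log(1/\varepsilon))$ steps on strongly convex functions
with condition number $\kappa$. Altschuler and Parrilo conjectured that no
schedule chosen in advance is faster. Following
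\cite{MC26,JCY26,YL26,LY26,HC26}, Jeong and Hong \cite{JH26} proved this up
to constant factors.

Each of these lower bounds takes the schedule as its input and builds a
function against it. In practice the order is often reversed. The stepsizes
are computed from the function, by a line search or from the observed
values and gradients. The conjecture leaves such stepsizes aside
\cite{AP26}, and the general lower bound available for them in the
literature is the classical $n^{-2}$. Can gradient descent beat the silver
rate by adapting its stepsizes to the function?

We show that it cannot as long as the adaptation is continuous. The reason
is an exact identity: at every horizon, continuous rules and predetermined
schedules have the same minimax error. We then bound what a given number
of discontinuous decisions can achieve, and we determine the optimal
exponent of continuous first-order rules when the horizon is unknown.
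Section~\ref{sec:results} states the results, Section~\ref{sec:overview}
explains the argument and Section~\ref{sec:related} describes earlier work.

\subsection{Main results}\label{sec:results}

Dividing $f$ by $L$ and multiplying the stepsizes by $L$ does not change
the iterates, so we take $L=1$. Fix $0\le\mu<1$. An \emph{instance} in
dimension $d$ is a pair $I=(f,x_0)$ such that $f:\R^d\to\R$ has a
$1$-Lipschitz gradient, $f-\mu\norm\cdot^2/2$ is convex, and
\[
 f(0)=0,\qquad\nabla f(0)=0,\qquad\norm{x_0}=1.
\]
A problem with a minimizer $x_\star\ne x_0$ takes this form after
translations and a rescaling $f\mapsto r^{-2}f(r\,\cdot)$, which commute
with \eqref{eq:gd}. For a schedule $h\in\R^n$ let $E(h,I)$ be one of the
three \emph{errors}
\begin{equation}\label{eq:errors}
 f(x_n),\qquad\norm{x_n}^2,\qquad\norm{\nabla f(x_n)}^2,
\end{equation}
and let $W(h)$ be the supremum of $E(h,I)$ over the instances of all
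dimensions.

Many stepsize formulas are undefined when a gradient or a curvature
vanishes. We therefore ask for continuity only away from such instances.
Call an instance \emph{regular} if, for every $h\in\R^n$ and $0\le i\le n$,
the gradient $\nabla f(x_i)$ is nonzero and $f$ is strongly convex on the
line $x_i+\R\nabla f(x_i)$. A \emph{rule} of length $n$ in dimension $d$ is
a map $\Phi$ from the regular instances in dimension $d$ to $\R^n$. The
rule is \emph{continuous} if $\Phi(I_m)\to\Phi(I)$ whenever the initial
points converge and the functions converge pointwise. A rule is not
restricted to an oracle. Even its first stepsize may depend on all of $f$.

\begin{theorem}\label{thm:main}
Let $0\le\mu<1$, $n\ge1$ and $d\ge2n+3$. For each error in
\eqref{eq:errors},
\begin{equation}\label{eq:main}
 \inf_\Phi\,\sup_I\,E(\Phi(I),I)=\inf_{h\in\R^n}W(h),
\end{equation}
where $\Phi$ ranges over the continuous rules of length $n$ and $I$ over
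the regular instances in dimension $d$.
\end{theorem}

Below, $c$ and $C$ are positive absolute constants that may change from
line to line.

\begin{corollary}\label{cor:silver}
Let $\Phi$ be a continuous rule of length $n$ in dimension $d\ge2n+3$.
\begin{enumerate}
\item For $\mu=0$ there is a regular instance on which $\Phi$ gives
$f(x_n)\ge c\,n^{-p}$.
\item Let $\mu=1/\kappa$ with $\kappa\ge\kappa_0>1$, and let
$0<\varepsilon<1$. If $\Phi$ gives $\norm{x_n}^2\le\varepsilon$ on every
regular instance, then
$n\ge c(\kappa_0)\,\kappa^{1/p}\log(1/\varepsilon)$, where
$c(\kappa_0)>0$ depends only on $\kappa_0$.
\end{enumerate}
\end{corollary}

A predetermined schedule is a constant rule. Thus the silver schedules
match both bounds up to constant factors, the second for
$\varepsilon\le1/2$. Since \eqref{eq:main} is an equality, the conjectures
on exactly optimal schedules in \cite{AP26,GSW25} would, if true, also hold
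against all continuous rules.

Pointwise convergence of instances implies locally uniform convergence of
the functions and of their gradients. By induction on the step, a formula
that is continuous at the histories of regular instances therefore defines
a continuous rule. This applies to the Polyak stepsize \cite{Pol87},
normalized and clipped steps, AdaGrad-norm \cite{WWB20}, and the rules of
Barzilai and Borwein \cite{BB88} and of Malitsky and Mishchenko \cite{MM20}
with a positive first step. It applies to every neural network with
continuous activations that reads the history. Exact line search and the
largest step that passes Armijo's test are continuous too, because $f$ is
strongly convex on every search line.

The next theorem allows discontinuities. It gives one instance that is hard
for many continuous rules at once.

\begin{theorem}\label{thm:branch}
Let $\Phi_1,\ldots,\Phi_K$ be continuous rules of length $n$ in dimension
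$d\ge n+1+K(n+2)$, and let $b=\log_2(2K)$.
\begin{enumerate}
\item For $\mu=1/\kappa$ with $\kappa\ge2$ there is a regular instance on
which all $K$ rules give
\[
 \norm{x_n}^2\ge\tfrac14
 \exp\bigl(-Cn\kappa^{-1/p}-Cb^{1-p/2}n^{p/2}\kappa^{-1/2}\bigr).
\]
\item For $\mu=0$ there is a regular instance on which all $K$ rules give
$f(x_n)\ge c\,b^{p-2}n^{-p}$.
\end{enumerate}
\end{theorem}

Suppose that an algorithm evaluates at most $b-1$ binary tests or random
bits in a run and becomes a continuous rule once their outcomes are
prescribed. Maxima, minima and clipping are continuous and need not be
counted. Then Theorem~\ref{thm:branch} holds for every run of the
algorithm. To reach the rate $n^{-q}$ with $q>p$, the algorithm needs $b$
at least of order $n^{(q-p)/(2-p)}$. For Nesterov's rate this is order $n$.
In the strongly convex case the first term of the exponent dominates when
$b\le n\kappa^{-1/p}$.

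Theorem~\ref{thm:branch} also covers the best iterate. Apply it to the
$n+1$ rules that follow a continuous rule for $k$ steps and then take zero
steps. This gives an instance with
\[
 \min_{0\le k\le n}f(x_k)\ge c\,n^{-p}\bigl(\log(2n+2)\bigr)^{p-2}.
\]
Table~\ref{tab:bounds} compares these bounds with earlier ones.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Reference & Stepsizes & Lower bound\\
\midrule
Nemirovsky--Yudin \cite{NY83} & arbitrary & $\Omega(n^{-2})$\\
Ma--Chen \cite{MC26} & predetermined, nonnegative & $\Omega(n^{-1.932})$\\
Ye--Liu \cite{YL26} & predetermined, nonnegative & $n^{-p-o(1)}$\\
He--Cheng \cite{HC26} & predetermined, real & $n^{-p-o(1)}$\\
Jeong--Hong \cite{JH26} & predetermined, real & $\Omega(n^{-p})$\\
Corollary~\ref{cor:silver} & continuous rule, real & $\Omega(n^{-p})$\\
Theorem~\ref{thm:branch} & best of $2^{b-1}$ continuous rules, real
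 & $\Omega(b^{p-2}n^{-p})$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for the objective gap after $n$ steps on smooth
convex functions.}\label{tab:bounds}
\end{table}

Adaptive stepsizes are usually run without a known horizon. A
\emph{first-order rule} computes each $h_k$, in every dimension, from the
triples $(x_i,f(x_i),\nabla f(x_i))$ with $i<k$. We call it continuous if,
for all $n$ and $d$, its first $n$ stepsizes form a continuous rule for
$\mu=0$.

\begin{theorem}\label{thm:anytime}
Suppose that a continuous first-order rule guarantees
\begin{equation}\label{eq:anytime}
 f(x_k)\le C_0\,k^{-q}\norm{x_0-x_\star}^2\qquad(k\ge1)
\end{equation}
for every $d$, every convex $f:\R^d\to\R$ with $1$-Lipschitz gradient and
minimum value zero, every minimizer $x_\star$ and every $x_0$. Then
$q\le2p/(1+p)\approx1.1195$.
\end{theorem}

The predetermined schedule of \cite{ZLDC25} attains this exponent. Since
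the minimum value in Theorem~\ref{thm:anytime} is zero, rules that know the
minimum value are included.

The results have the following limits. A backtracking search performs tests
at every iteration, and for $b$ of order $n$ Theorem~\ref{thm:branch} gives
only the classical order $n^{-2}$. We do not determine the optimal rate of
unrestricted rules and do not claim that the dependence on $b$ is sharp.
The bounds concern iterates rather than averages of iterates. As in the
earlier lower bounds, the dimension grows with $n$ and arithmetic is exact.

\subsection{Overview of the proof}\label{sec:overview}

The difficulty is a circle. A hard function must be fitted to the schedule,
while the rule fits the schedule to the function.

The case of one step shows the way out. Let $\mu>0$ and measure the
distance. The flat quadratic $\mu x^2/2$ is worst for $h\le2/(1+\mu)$ and
the steep quadratic $x^2/2$ is worst for $h\ge2/(1+\mu)$. Place the two in
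orthogonal coordinates and move the initial point from one axis to the
other. A good rule takes a long step at the flat end and a short step at
the steep end. If it is continuous, it takes the step $2/(1+\mu)$ somewhere
in between. For that step both coordinates are worst.

For $n$ steps we replace the two quadratics by nearly worst instances for
finitely many schedules. For a fixed schedule, the interpolation conditions
and the error are linear in the function values and the Gram matrix of the
trajectory. We can therefore average these data with a partition of unity.
Lemma~\ref{lem:selection} turns the averages into instances $I_h$ that
depend continuously on $h$ and are nearly worst for $h$. A fixed point of
$h\mapsto\Phi(I_h)$ closes the circle.

Brouwer's theorem needs a bounded set of schedules. We add a quadratic
summand of small weight with $n+1$ distinct eigenvalues. On this summand
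every schedule outside a large cube has a large error. The same summand
makes the instance regular.

For $K$ rules we use one moving summand of weight $1/(2K)$ for each rule.
A rule is then defeated unless its schedule expands distances by a bounded
multiple of $\sqrt K$ at most. In that case the step count of \cite{JH26}
limits its long steps, and one fixed quadratic is slow for all such
schedules. For Theorem~\ref{thm:anytime} we apply the same argument to all
prefixes of one run. We combine it with a second constraint: a long step
can be stopped by a wall that the rule has not yet seen.

Section~\ref{sec:fixed} derives Theorem~\ref{thm:main} from the fixed point
statement, Proposition~\ref{prop:fixed}, which is proved in
Section~\ref{sec:moving}. Sections~\ref{sec:branch} and~\ref{sec:anytime}
prove Theorems~\ref{thm:branch} and~\ref{thm:anytime}.

\subsection{Related work}\label{sec:related}

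The closest work is \cite{JH26}. We use its lower bounds and its step count
as stated in Theorem~\ref{thm:known}. The identity \eqref{eq:main} does not
depend on them. For strongly convex separable functions, random stepsizes
attain the accelerated asymptotic rate \cite{AP24}. The reciprocal arcsine
law of Lemma~\ref{lem:arcsine} is the spectral distribution behind the
classical bounds for quadratics, and its game-theoretic role is discussed
in \cite{AP24}.

The linear description of trajectories is the basis of performance
estimation \cite{DT14}, and the interpolation step in
Lemma~\ref{lem:selection} is due to Taylor, Hendrickx and Glineur
\cite{THG17}. Particular adaptive methods were known to share their
guarantees with fixed-step methods. Examples are exact line search
\cite{KGT17} and subspace search \cite{DT20}.

Our fixed point argument has a classical model in game theory. If the
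payoff is concave in the variable of the maximizer, then a minimizer who
responds continuously does no better than one who moves first. This is a
form of Ky Fan's minimax inequality \cite{Fan72}; see
\cite[Chapter~8]{Aub98}. The error of gradient descent is not concave in
$f$, and the convex set of trajectory data changes with the schedule. Our
contribution is to supply the missing convex structure at the level of
instances and to derive the rates. Counting the branchings of an otherwise
continuous algorithm goes back to Smale \cite{Sma87}.

Kornowski and Shamir \cite{KS24} posed the problem of an unknown horizon
and used a wall to penalize a long step. For predetermined schedules,
\cite{TFZH26} played such a bound against the total stepsize, and
\cite{YL26,HC26} reached the exponent $2p/(1+p)$.
Section~\ref{sec:anytime} uses the same two constraints, with a wall
modelled on the links of the chain in \cite{JCY26}. Those arguments choose
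a separate function for each constraint. Against an adaptive rule, all
constraints must be obtained from a single run.

\section{Fixed points and convergence lower bounds}\label{sec:fixed}

\subsection{Direct sums}

Let $I_j=(f_j,y_j)$ be finitely many instances and let $\theta_j>0$ have
sum one. Their \emph{direct sum} $\bigoplus_j\theta_jI_j$ is the instance
on the product space with
\[
 f\bigl((z_j)_j\bigr)=\sum_j\theta_jf_j\bigl(z_j/\sqrt{\theta_j}\bigr),
 \qquad x_0=\bigl(\sqrt{\theta_j}\,y_j\bigr)_j .
\]
For any schedule, block $j$ of the trajectory is $\sqrt{\theta_j}$ times
the trajectory of $I_j$. Hence each error in \eqref{eq:errors} satisfies
\begin{equation}\label{eq:additive}
 E\Bigl(h,\bigoplus_j\theta_jI_j\Bigr)=\sum_j\theta_jE(h,I_j).
\end{equation}

A \emph{guard} is a quadratic instance $f(z)=\frac12\sum_l\lambda_lz_l^2$
in which the nonzero coordinates of $x_0$ carry at least $n+1$ distinct
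positive values $\lambda_l$. Guards exist in every dimension $d\ge n+1$
because $\mu<1$. An instance is \emph{guarded} if it is a guard or a direct
sum with a guarded summand.

\begin{lemma}\label{lem:guard}
A guarded instance $I$ is regular, and $E(h,I)\to\infty$ as
$\norm h\to\infty$.
\end{lemma}
\begin{proof}
On the guard, the first $k\le n$ steps multiply coordinate $l$ by
$P_k(\lambda_l)$, where
\begin{equation}\label{eq:poly}
 P_k(\lambda)=\prod_{i=1}^k(1-h_i\lambda).
\end{equation}
This nonzero polynomial has at most $n$ roots. So the gradient has a
nonzero component in a coordinate with $\lambda_l>0$. On the search line,
$f$ is then the sum of a convex function and a strictly convex quadratic.
Thus $I$ is regular.

By \eqref{eq:additive}, a bound on $E(h,I)$ bounds $P_n$ at $n+1$ fixed
points. It therefore bounds the coefficients of $P_n$. The $h_i$ are the
roots of the monic polynomial $t^nP_n(1/t)$, so they are bounded as well.
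\end{proof}

The next proposition is the source of all our lower bounds. It holds for
each $\mu$ and each error.

\begin{proposition}\label{prop:fixed}
Let $I_0$ be a guarded instance in dimension $d_0$, and let
$\Phi_1,\ldots,\Phi_K$ be continuous rules of length $n$ in dimension
$d_0+K(n+2)$. Let $\theta_0,\ldots,\theta_K>0$ have sum one and let
$T,\eta>0$. There are instances $I_1,\ldots,I_K$ in dimension $n+2$ such
that, for $I=\bigoplus_{j=0}^K\theta_jI_j$ and $h^j=\Phi_j(I)$,
\begin{equation}\label{eq:fixed}
 E(h^j,I)\ge\min\bigl\{T,\ \theta_0E(h^j,I_0)+\theta_jW(h^j)-\eta\bigr\}
 \qquad(1\le j\le K).
\end{equation}
\end{proposition}

\subsection{Proofs of the identity and of the silver rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $V=\inf_hW(h)\le W(0)\le1$. Constant rules show that the left side of
\eqref{eq:main} is at most $V$. For the converse let $\Phi$ be continuous.
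Apply Proposition~\ref{prop:fixed} with $K=1$, $T=1$ and a guard $I_0$ in
dimension $d-n-2\ge n+1$. We obtain a regular instance with
$E(\Phi(I),I)\ge(1-\theta_0)V-\eta$. Let $\theta_0$ and $\eta$ tend to
zero.
\end{proof}

Write $R(h)$ for $W(h)$ with $\mu=0$ and the error $f(x_n)$. Write
$D_\kappa(h)$ for $W(h)$ with $\mu=1/\kappa$ and the error $\norm{x_n}^2$.
Strong convexity gives
\begin{equation}\label{eq:DR}
 D_\kappa(h)\le2\kappa R(h).
\end{equation}
We use the following known results.

\begin{theorem}\label{thm:known}
Let $n\ge1$, $h\in\R^n$ and $\kappa>1$.
\begin{enumerate}
\item \textup{\cite[Theorem~1.1]{JH26}} $R(h)\ge c\,n^{-p}$.
\item \textup{\cite[Theorem~1.2]{JH26}} If $\kappa\ge\kappa_0>1$ and
$D_\kappa(h)\le\varepsilon<1$, then
$n\ge c(\kappa_0)\kappa^{1/p}\log(1/\varepsilon)$.
\item \textup{\cite[Theorem~2.2]{JH26}} If $D_\kappa(h)<1$, then
$\#\{i:h_i\ge t\}\le Cnt^{-1/p}$ for $0<t\le\kappa$.
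\item \textup{\cite{AP2,GSW25}} Some $h'\in\R^n$ satisfies
$R(h')\le Cn^{-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:silver}]
Part (a) follows from \eqref{eq:main} and Theorem~\ref{thm:known}(a). In
part (b), \eqref{eq:main} gives $\inf_hD_\kappa(h)\le\varepsilon$. Apply
Theorem~\ref{thm:known}(b) with $\varepsilon'\in(\varepsilon,1)$ and let
$\varepsilon'$ decrease to $\varepsilon$.
\end{proof}

\section{Hard instances that move with the schedule}\label{sec:moving}

\subsection{A continuous family of nearly worst instances}

\begin{lemma}\label{lem:selection}
Let $B,\eta>0$ and $Q=[-B,B]^n$. There is a continuous map $h\mapsto I_h$
from $Q$ to the instances in dimension $n+2$ such that
$E(h,I_h)\ge W(h)-\eta$ for every $h\in Q$.
\end{lemma}
\begin{proof}
Every instance satisfies $\norm{\nabla f(x)}\le\norm x$. The trajectories
$x_i$ and $x_i'$ of two schedules $h,h'\in Q$ on one instance thus satisfy
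$\norm{x_i}\le(1+B)^i$ and
\[
 \norm{x_i-x_i'}\le(1+B)\norm{x_{i-1}-x_{i-1}'}+|h_i-h_i'|(1+B)^{i-1}.
\]
Hence the functions $E(\cdot,I)$ are bounded and Lipschitz on $Q$,
uniformly in $I$. Their supremum $W$ is therefore finite and continuous.
For each point of $Q$ choose an instance whose error there exceeds
$W-\eta$. The same inequality holds on a neighborhood of the point. By
compactness we obtain instances $I^1,\ldots,I^M$ and a continuous partition
of unity $\beta_1,\ldots,\beta_M$ on $Q$ such that
\begin{equation}\label{eq:cover}
 \beta_m(h)>0\quad\Longrightarrow\quad E(h,I^m)\ge W(h)-\eta .
\end{equation}

We next describe a trajectory by linear conditions. For an instance write
$f=\mu\norm\cdot^2/2+(1-\mu)\varphi$. Then $\varphi$ is convex with
$1$-Lipschitz gradient. Run the schedule $h$ and put
$u_i=\nabla\varphi(x_i)$ and $a_i=\varphi(x_i)$ for $0\le i\le n$. Put
$x_\star=u_\star=0$ and $a_\star=0$. Then
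\begin{align}
 x_i&=x_{i-1}-h_i\bigl(\mu x_{i-1}+(1-\mu)u_{i-1}\bigr)
 &&(1\le i\le n),\label{eq:update}\\
 a_i&\ge a_j+\ip{u_j}{x_i-x_j}+\tfrac12\norm{u_i-u_j}^2
 &&(i,j\in\{\star,0,\ldots,n\}).\label{eq:interp}
\end{align}
Let $G$ be the Gram matrix of the $n+2$ vectors $x_0,u_0,\ldots,u_n$. By
\eqref{eq:update}, each $x_i$ is a linear combination of these vectors with
coefficients that depend only on $h$ and $\mu$. For fixed $h$, the
inequalities \eqref{eq:interp} and the equation $\norm{x_0}^2=1$ are
therefore linear in $(G,a)$. So are the three errors
\[
 \tfrac\mu2\norm{x_n}^2+(1-\mu)a_n,\qquad\norm{x_n}^2,\qquad
 \norm{\mu x_n+(1-\mu)u_n}^2 .
\]

Let $(G^m(h),a^m(h))$ be the data obtained by running $h$ on $I^m$. They
are continuous in $h$. Define
\[
 G(h)=\sum_m\beta_m(h)G^m(h),\qquad a(h)=\sum_m\beta_m(h)a^m(h).
\]
All terms in these sums come from the same schedule $h$. The matrix $G(h)$
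is positive semidefinite. Take the columns of its positive semidefinite
square root as new vectors $x_0,u_0,\ldots,u_n\in\R^{n+2}$, and define
$x_1,\ldots,x_n$ by \eqref{eq:update}. These vectors are continuous in $h$.
By linearity they satisfy $\norm{x_0}=1$ and \eqref{eq:interp} with
$a=a(h)$.

It remains to interpolate. For $i\in\{\star,0,\ldots,n\}$ put $z_i=x_i-u_i$
and $q_i=a_i-\norm{u_i}^2/2$, and define
\[
 F_h(z)=\max_j\bigl\{q_j+\ip{u_j}{z-z_j}\bigr\},\qquad
 \varphi_h(x)=\min_z\bigl\{F_h(z)+\tfrac12\norm{x-z}^2\bigr\}.
\]
The Moreau envelope $\varphi_h$ is convex with $1$-Lipschitz gradient.
Expanding the squares shows that \eqref{eq:interp} is equivalent to
$q_i\ge q_j+\ip{u_j}{z_i-z_j}$. Hence $F_h(z_i)=q_i$ and
$u_i\in\partial F_h(z_i)$. The minimum defining $\varphi_h(x_i)$ is thus
attained at $z_i$, and
\[
 \varphi_h(x_i)=a_i,\qquad\nabla\varphi_h(x_i)=u_i .
\]
This includes $i=\star$. So
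$I_h=(\mu\norm\cdot^2/2+(1-\mu)\varphi_h,\,x_0)$ is an instance, and
$x_0,\ldots,x_n$ is its trajectory under $h$. By linearity and
\eqref{eq:cover},
\[
 E(h,I_h)=\sum_m\beta_m(h)E(h,I^m)\ge W(h)-\eta .
\]

Finally, $F_h(z)$ is jointly continuous in $(h,z)$. The minimum defining
$\varphi_h(x)$ is attained within distance $\max_j\norm{u_j}$ of $x$, and
this radius is bounded on $Q$. Hence $\varphi_h(x)$ is continuous in $h$
for every $x$.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
By Lemma~\ref{lem:guard} choose $B$ such that $\theta_0E(h,I_0)\ge T$ for
all $h$ outside $Q=[-B,B]^n$. Take the family $I_h$ of
Lemma~\ref{lem:selection}. For $\mathbf g=(g^1,\ldots,g^K)\in Q^K$ put
\[
 I(\mathbf g)=\theta_0I_0\oplus\theta_1I_{g^1}\oplus\cdots\oplus
 \theta_KI_{g^K}.
\]
This instance is guarded, hence regular, and it is continuous in
$\mathbf g$. Let $\Pi$ be the Euclidean projection onto $Q$. The map
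\[
 \mathbf g\mapsto\bigl(\Pi\,\Phi_1(I(\mathbf g)),\ldots,
 \Pi\,\Phi_K(I(\mathbf g))\bigr)
\]
sends $Q^K$ continuously into itself. By Brouwer's theorem it has a fixed
point $\mathbf g$. Set $I_j=I_{g^j}$, $I=I(\mathbf g)$ and $h^j=\Phi_j(I)$.

All terms in \eqref{eq:additive} are nonnegative. If $h^j\notin Q$, then
$E(h^j,I)\ge\theta_0E(h^j,I_0)\ge T$. If $h^j\in Q$, then
$h^j=\Pi h^j=g^j$, and
\[
 E(h^j,I)\ge\theta_0E(h^j,I_0)+\theta_jE(h^j,I_{h^j})
 \ge\theta_0E(h^j,I_0)+\theta_jW(h^j)-\eta .\qedhere
\]
\end{proof}

\subsection{Other first-order methods}

The argument is not specific to gradient descent. Let $\Theta$ be a
nonempty compact convex subset of a Euclidean space and let
$H_{ij}:\Theta\to\R$ be continuous. For $\vartheta\in\Theta$ consider the
method
\[
 x_i=x_0-\sum_{j<i}H_{ij}(\vartheta)\nabla f(x_j)\qquad(1\le i\le n),
\]
and define $E(\vartheta,I)$ and $W(\vartheta)$ as before.

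\begin{proposition}\label{prop:general}
Every continuous map $\Phi$ from the instances in dimension $n+2$ to
$\Theta$ satisfies
$\sup_IE(\Phi(I),I)\ge\inf_{\vartheta\in\Theta}W(\vartheta)$.
\end{proposition}
\begin{proof}
By induction on $i$, the iterates are bounded and equicontinuous in
$\vartheta$, uniformly over instances. They are also linear combinations
of $x_0,u_0,\ldots,u_n$ with coefficients continuous in $\vartheta$. The
proof of Lemma~\ref{lem:selection} uses no other property of the method.
It gives a continuous family $I_\vartheta$ with
$E(\vartheta,I_\vartheta)\ge W(\vartheta)-\eta$. Take a fixed point of
$\vartheta\mapsto\Phi(I_\vartheta)$ and let $\eta\to0$.
\end{proof}

For example, lower bounds for the heavy-ball method with predetermined
parameters \cite{MZ26} remain valid under continuous tuning within any
compact convex set of parameters that they cover.

\section{Rules with finitely many branches}\label{sec:branch}

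Write $t^+=\max\{t,0\}$. For $A\ge1$ define the truncated total stepsize
\[
 S_A(h)=\sum_i\min\{h_i^+,A\}.
\]
We first bound $S_A(h)$ for schedules with limited expansion. We then give
one quadratic on which $S_A(h)$ controls the progress of every schedule.

\subsection{Step counts under limited expansion}

\begin{lemma}\label{lem:count}
Let $A,b\ge1$ and $h\in\R^n$. If $D_{2A}(h)\le2^b$, then
$S_A(h)\le C(nA^{1-1/p}+bA)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(d) and \eqref{eq:DR}, some schedule $h'$ of
length at most $CA^{1/p}$ has $D_{2A}(h')\le1/2$. Append
$\lfloor b\rfloor+1$ copies of $h'$ to $h$. By scaling, $D_{2A}$ is
submultiplicative under concatenation. The longer schedule thus has
$D_{2A}<1$, and its length is $N\le n+CbA^{1/p}$. It contains every step of
$h$. Theorem~\ref{thm:known}(c) gives
\[
 S_A(h)=\int_0^A\#\{i:h_i\ge t\}\,dt\le CN\int_0^At^{-1/p}\,dt
 \le C(nA^{1-1/p}+bA).\qedhere
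\]
\end{proof}

\subsection{One quadratic for all schedules}

\begin{lemma}\label{lem:arcsine}
Let $1\le A\le\kappa/2$ and $\mu=1/\kappa$. In every dimension $d\ge n+1$
there is a guard on which every $h\in\R^n$ gives
\[
 \norm{x_n}^2\ge\exp\bigl(-6S_A(h)/\sqrt{A\kappa}\bigr).
\]
\end{lemma}
\begin{proof}
Let $Z$ have the arcsine distribution on $[A,\kappa]$ and put
$U(t)=\mathbb E\log|Z-t|$. The logarithmic potential of an interval is
classical \cite[Chapter~I]{ST97}:
\[
 U(t)=
 \begin{cases}
  \log\bigl((\kappa-A)/4\bigr),&A\le t\le\kappa,\\
  2\log\bigl((\sqrt{|t-A|}+\sqrt{|t-\kappa|})/2\bigr),&\text{otherwise.}
 \end{cases}
\]
In particular $U(t)\ge U(\min\{t^+,A\})$ for every real $t$. For
$0\le t\le A$,
\[
 U(0)-U(t)=\int_0^t\frac{dy}{\sqrt{(A-y)(\kappa-y)}}
 \le\frac{2(\sqrt A-\sqrt{A-t})}{\sqrt{\kappa/2}}
 \le\frac{3t}{\sqrt{A\kappa}} .
\]
Hence $\mathbb E\log|1-t/Z|=U(t)-U(0)\ge-3\min\{t^+,A\}/\sqrt{A\kappa}$ for
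every real $t$.

Apply Gauss quadrature \cite[Section~3.4]{Sze75} to the law of $1/Z$. It
gives $n+1$ distinct nodes $\lambda_l\in[1/\kappa,1/A]$ and positive
weights $w_l$ with sum one that integrate all polynomials of degree at most
$2n+1$ exactly. Take the quadratic with eigenvalues $\lambda_l$ and initial
coordinates $\sqrt{w_l}$. Give any further coordinates the eigenvalue one
and the initial value zero. This is a guard. With $P_n$ as in
\eqref{eq:poly}, Jensen's inequality gives
\[
 \norm{x_n}^2=\sum_lw_lP_n(\lambda_l)^2=\mathbb E\,P_n(1/Z)^2
 \ge\exp\Bigl(2\sum_i\mathbb E\log|1-h_i/Z|\Bigr).
\]
The bound on each term of the last sum completes the proof.
\end{proof}

\subsection{Proof of the bound for finitely many rules}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
For (a), take the error $\norm{x_n}^2$ and put
\[
 A=\max\bigl\{1,\ \min\{\kappa/2,\,(n/b)^p\}\bigr\}.
\]
Then $1\le A\le\kappa/2$. Let $I_0$ be the guard of
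Lemma~\ref{lem:arcsine} in dimension $d-K(n+2)$.

Suppose that $D_\kappa(h)\le K$. We claim that
$S_A(h)\le CnA^{1-1/p}$. If $b>n$, then $A=1$ and $S_A(h)\le n$. If
$b\le n$, then $A\le(n/b)^p$, so $b\le nA^{-1/p}$. Since $2A\le\kappa$, we
have $D_{2A}(h)\le D_\kappa(h)\le2^b$, and Lemma~\ref{lem:count} proves the
claim. The exponent $1/2-1/p$ is negative, so
\[
 A^{1/2-1/p}\le(\kappa/2)^{1/2-1/p}+(n/b)^{p/2-1}.
\]
Lemma~\ref{lem:arcsine} now gives $E(h,I_0)\ge\varepsilon_0$, where
\[
 \varepsilon_0=\exp\bigl(-Cn\kappa^{-1/p}
 -Cb^{1-p/2}n^{p/2}\kappa^{-1/2}\bigr)\le1 .
\]

Thus every schedule satisfies $D_\kappa(h)>K$ or
$E(h,I_0)\ge\varepsilon_0$. In both cases
\[
 \frac12E(h,I_0)+\frac1{2K}D_\kappa(h)\ge\frac{\varepsilon_0}2 .
\]
Apply Proposition~\ref{prop:fixed} with $\theta_0=1/2$,
$\theta_j=1/(2K)$, $T=1$ and $\eta=\varepsilon_0/4$. All $K$ rules have
error at least $\varepsilon_0/4$ on the resulting instance.

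For (b), restrict the rules to the instances with $\mu=1/\kappa$, where
$\kappa=2b^{2-p}n^p\ge2$. Then $n\kappa^{-1/p}\le1$ and
$b^{1-p/2}n^{p/2}\kappa^{-1/2}\le1$. By (a), one instance has
$\norm{x_n}^2\ge c$ for all $K$ rules. On this instance
$f(x_n)\ge\norm{x_n}^2/(2\kappa)\ge c\,b^{p-2}n^{-p}$.
\end{proof}

\section{Rules that are accurate at every iteration}\label{sec:anytime}

In this section we prove Theorem~\ref{thm:anytime}. Lowering $q$ preserves
\eqref{eq:anytime}, so it suffices to treat $1<q<2$. Constants may now
depend on $C_0$ and $q$. We take $\mu=0$ and the error $f(x_n)$, and we fix
a large horizon $n$.

\subsection{One run with stable prefixes}

Put $J=\lceil8\log_2n\rceil$. For each of the $J$ \emph{slopes}
$s\in\{2^{-2},\ldots,2^{-J-1}\}$ define
\[
 \psi_s(u)=
 \begin{cases}
  0,&u\le0,\\
  u^2/4,&0\le u\le2s,\\
  su-s^2,&u\ge2s.
 \end{cases}
\]
This function is convex and its derivative is $\frac12$-Lipschitz. Let
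$H_s$ be the instance on $\R^2$ with function $(u,w)\mapsto\psi_s(u)$ and
initial point $(1,0)$. Let $I_0$ be the direct sum of a guard with weight
$1/2$ and the instances $H_s$ with weight $1/(2J)$ each.

For $1\le k\le n$ let $\Phi_k$ follow the given rule for $k$ steps and then
take $n-k$ zero steps. Apply Proposition~\ref{prop:fixed} to
$\Phi_1,\ldots,\Phi_n$ with $T=C_0+1$, $\eta=1$, $\theta_0=1/2$ and
$\theta_k$ proportional to $k^{-2}$. Then $\theta_k\ge1/(4k^2)$. We obtain
an instance $I=(f,x_0)$ in which every $H_s$ has weight $1/(4J)$.

Let $h$ be the schedule that the rule produces on $I$. By
\eqref{eq:anytime} we have $f(x_k)\le C_0<T$. Hence \eqref{eq:fixed} gives
\begin{equation}\label{eq:stable}
 R(h_1,\ldots,h_k)\le4(C_0+1)k^2\qquad(1\le k\le n).
\end{equation}

Define
\[
 \tau_k=\sum_{i\le k}h_i,\qquad t_k=\max_{0\le i\le k}\tau_i,\qquad
 \tau_0=t_0=0.
\]
Apply \eqref{eq:stable} to the functions $\lambda x^2/2$ with
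$0\le\lambda\le1$. It shows that the polynomial
$r(z)=zP_k(z^2)=z-\tau_kz^3+\cdots$ satisfies $|r|\le Ck$ on $[-1,1]$. Its
degree is at most $2k+1$. Three applications of Markov's inequality
$\max|r'|\le(\deg r)^2\max|r|$ give $|\tau_k|\le Ck^7$. Therefore
\begin{equation}\label{eq:crude}
 t_k\le Ck^7\qquad(1\le k\le n).
\end{equation}

\subsection{Two constraints on the total stepsize}

\begin{lemma}\label{lem:constraints}
For all sufficiently large $n$,
\begin{align}
 1+t_n&\ge c\,n^q/J,\label{eq:far}\\
 t_k-t_{k-1}&\le C\sqrt J\,(1+t_k)\,k^{-q/2}\qquad(1\le k\le n).
 \label{eq:wall}
\end{align}
\end{lemma}
\begin{proof}
Fix $1\le k\le n$. By \eqref{eq:crude}, the smallest slope satisfies
$st_k\le1/2$ when $n$ is large. Let $s$ be the largest slope with this
property. Then $s=1/4$ or $2st_k>1/2$, so
\begin{equation}\label{eq:slope}
 s\ge\frac1{4(1+t_k)}.
\end{equation}
Let $(u_i,0)$ be the trajectory of $H_s$ under $h$. Induction on $i$ gives
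\[
 u_i=1-s\tau_i\ge\tfrac12\ge2s\qquad(0\le i\le k).
\]
For $k=n$ we obtain $\psi_s(u_n)\ge s/2-s^2\ge s/4$. Hence
$C_0n^{-q}\ge f(x_n)\ge s/(16J)$, and \eqref{eq:slope} proves
\eqref{eq:far}.

For \eqref{eq:wall} put $\delta=1-st_{k-1}\in[1/2,1]$. In the summand
$H_s$ of $I$ replace the function by
\[
 \psi_s(u)+\tfrac18\bigl((\delta+w-u)^+\bigr)^2 ,
\]
and let $\tilde f$ be the resulting direct sum. The added term is convex
with a $\frac12$-Lipschitz gradient. So $\tilde f$ is convex with a
$1$-Lipschitz gradient. The modified summand is nonnegative and vanishes at
$(0,-\delta)$. Hence $\tilde f$ has minimum value zero and a minimizer at
squared distance $1+\delta^2/(4J)\le2$ from $x_0$.

For $i<k$ we have $u_i\ge\delta$. The added term and its gradient thus
vanish at $(u_i,0)$. By induction the rule sees the same values and
gradients on $\tilde f$ as on $f$ up to $x_{k-1}$. It therefore produces
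the same point $x_k$. At this point
\[
 (\delta-u_k)^+=s(\tau_k-t_{k-1})^+=s(t_k-t_{k-1}).
\]
Applying \eqref{eq:anytime} to $\tilde f$ gives
\[
 \frac{s^2(t_k-t_{k-1})^2}{32J}\le\tilde f(x_k)\le2C_0k^{-q}.
\]
Together with \eqref{eq:slope} this proves \eqref{eq:wall}.
\end{proof}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{thm:anytime}]
Let $\sigma=\max_{1\le i\le n}(1+t_i)\,i^{-q/2}\ge1$, and let the maximum
be attained at $i=k$. By \eqref{eq:wall}, all increments $t_i-t_{i-1}$ are
at most $A=C_1\sqrt J\,\sigma$ for a constant $C_1\ge1$. They also satisfy
$t_i-t_{i-1}\le h_i^+$. Hence
\[
 t_k\le S_A(h_1,\ldots,h_k).
\]
By \eqref{eq:crude} we have $A\le Cn^8$. So \eqref{eq:DR} and
\eqref{eq:stable} give $D_{2A}(h_1,\ldots,h_k)\le CAk^2\le2^{CJ}$.
Lemma~\ref{lem:count} now yields a constant $C_2$ with
\[
 \sigma k^{q/2}=1+t_k\le
 C_2\bigl(k\sqrt J\,\sigma^{1-1/p}+J^{3/2}\sigma\bigr).
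\]

If $k^{q/2}\ge2C_2J^{3/2}$, the last term can be absorbed on the left. Then
$\sigma^{1/p}\le2C_2\sqrt J\,k^{1-q/2}\le2C_2\sqrt J\,n^{1-q/2}$. Otherwise
$k\le CJ^3$, and \eqref{eq:crude} gives $\sigma\le1+t_k\le CJ^{21}$. In
both cases, using \eqref{eq:far} for the first inequality,
\[
 c\,n^{q/2}/J\le(1+t_n)\,n^{-q/2}\le\sigma\le CJ^{21}n^{p(1-q/2)} .
\]
This holds for all large $n$, and $J=O(\log n)$. Hence
$q/2\le p(1-q/2)$, which is $q\le2p/(1+p)$.
\end{proof}

\section*{AI Use Statement}
This paper, including its proofs, was produced by an AI system. The proofs
have not been formally verified.

\end{document}
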